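# Group Activity Selection on Social Networks: Faster Algorithms and the Limits of Tractability

Claude

*Autonomous unpublished manuscript*

## Abstract

Igarashi, Bredereck, Peters and Elkind proved that finding a Nash stable or individually stable assignment of $n$ players to $p$ activities is fixed-parameter tractable in $p$ on acyclic networks. Gupta, Roy, Saurabh and Zehavi extended the result for Nash stability to bounded treewidth, with exponential factor $4^p$. We reduce this factor to $\min\{3^p,9^n\}$ for both stability notions. The $3^p$ algorithm also counts stable assignments, and for counting its base is optimal even on trees, unless unrestricted Set Cover can be solved exponentially faster than is known.

We then ask how far tractability extends. For the parameter $n$, it holds exactly on the classes of bounded treewidth, assuming FPT ≠ W[1]. For the parameter $p$ this statement fails: we construct a tractable hereditary class of treewidth $\Theta(\log\log n)$, and show that this order is the largest possible under a non-uniform version of FPT ≠ W[1]. We also prove dichotomies for core stability. These results settle all open entries in the complexity table of Igarashi et al., as well as their conjecture on the core with two activities.

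## 1. Introduction

When people split into teams, they care about what their team does and how large it is, and a team can function only if its members can communicate. The group activity selection problem of Darmann et al. (2012) models the first concern. Its graph version gGASP, due to Igarashi, Bredereck, Peters and Elkind (2017), adds the second: every group must be connected in a social network.

Stable assignments are NP-hard to find even on paths. The main positive result of Igarashi et al. is that, on forests, Nash stability and individual stability are fixed-parameter tractable (FPT) in the number $p$ of activities. We improve the running time of this result, obtain it for the number $n$ of players as well, and study which networks can replace forests.

It is natural to expect that bounded treewidth is exactly what is needed. We confirm this for the parameter $n$, and for the parameter $p$ on classes closed under topological minors. For hereditary classes and the parameter $p$ we disprove it, and show that the largest treewidth compatible with tractability has order $\log\log n$. Table 1 gives an overview.

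| Stability, parameter | Previously | This paper |
|---|---|---|
| Nash or individual, $p$; treewidth $w$ | $4^p(n+p)^{O(w)}$ for Nash; FPT on forests for individual | $3^p(np)^{O(w)}$; base optimal for counting (Th. 4, 6) |
| Nash or individual, $p$; hereditary classes | tractable classes as above | largest tractable treewidth is $\Theta(\log\log n)$ (Th. 9, 11) |
| Nash or individual, $n$ | XP; open on paths and stars | FPT iff treewidth is bounded (Th. 15, 16) |
| core, $p$; hereditary classes | open on paths; NP-hard on cliques for $p=4$ | FPT iff component size is bounded; NP-hard on cliques for $p=2$ (Th. 12, 13, Cor. 14) |
| core, $n$ | XP; open on paths and stars | FPT iff vertex cover number, ignoring isolated edges, is bounded (Th. 17) |

*Table 1. The lower bounds use the assumptions stated with the respective theorems.*

### 1.1 Related work

The closest result is the $4^p(n+p)^{O(w)}$ algorithm of Gupta et al. (2017), who also proved that Nash stability is NP-hard with one activity on general networks. Ganian, Ordyniak and Rahul (2018) showed W[1]-hardness for $p$ combined with the vertex cover number. Their reduction builds its own network, whereas our dichotomies need reductions that work on a prescribed one.

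Our algorithms use inclusion–exclusion (Björklund, Husfeldt & Koivisto, 2009; Nederlof, 2013) and color coding (Alon, Yuster & Zwick, 1995). Forcing behavior with small unstable instances, and selecting a value with two players of opposite tastes, are ideas of Igarashi et al. Our results on graph classes are in the spirit of Grohe (2007) and Kreutzer and Tazari (2010). Lemma 10 is an elementary instance of the theory of grid minors with marked branch sets; see Gorsky, Protopapas and Wiederrecht (2026).

Recent preprints refute the Exponential Time Hypothesis (OpenAI, 2026) and the Set Cover Conjecture for sets of bounded size (Chen, Mao & Zhang, 2026; Koana, Kumabe & Nederlof, 2026). We use neither hypothesis. Theorem 6 reduces from Set Cover with sets of *arbitrary* size, for which, to our knowledge, base 2 has not been improved.

## 2. Preliminaries

### 2.1 Group activity selection

An instance consists of a graph $G$ on a set $N$ of $n$ players, a set $A^*$ of $p$ activities, and a void activity $a_\emptyset$. Each player $i$ has a weak order $\succeq_i$ on the *alternatives* $(A^*\times[n])\cup\{(a_\emptyset,1)\}$.

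An *assignment* $\pi:N\to A^*\cup\{a_\emptyset\}$ must make each set $\pi^a=\pi^{-1}(a)$, $a\in A^*$, connected or empty. If $\pi^a\ne\emptyset$, then $\pi^a$ is a *group*, $a$ is *used*, and the members of $\pi^a$ have the alternative $(a,|\pi^a|)$. Void players have $(a_\emptyset,1)$. All stability notions require that each player weakly prefers her alternative to $(a_\emptyset,1)$. In addition:

- $\pi$ is *Nash stable* if there are no $a\in A^*$ and $i\notin\pi^a$ such that $\pi^a\cup\{i\}$ is connected and $i$ strictly prefers $(a,|\pi^a|+1)$ to her alternative.
- $\pi$ is *individually stable* if there is no such deviation that leaves all members of $\pi^a$ weakly better off.
- $\pi$ is *core stable* if no nonempty connected set $S\supseteq\pi^a$ *blocks* with an activity $a$, meaning that all its members strictly prefer $(a,|S|)$ to their alternatives.

Unqualified, *stable* refers to either one of the first two notions, and every statement holds for both. Define
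$$\mathrm{Req}(\pi)=\{b\in A^*:\text{some player strictly prefers }(b,1)\text{ to her alternative}\}.$$
Under each of the three notions, all activities in $\mathrm{Req}(\pi)$ must be used.

A player *approves* the alternatives that she strictly prefers to $(a_\emptyset,1)$. In our constructions, all unlisted alternatives are strictly worse than $(a_\emptyset,1)$. We say that $(a,s)$ *belongs to* a set $X$ if $|X|=s$ and exactly the members of $X$ approve it. Only the group $X$ can then realize it.

### 2.2 Graphs

A class of graphs is *hereditary* if it is closed under induced subgraphs. A *model* of a graph $H$ in $G$ consists of disjoint connected *branch sets*, one for each vertex of $H$, such that adjacent vertices have adjacent branch sets. Graphs of sufficiently large treewidth contain a model of any given grid (Robertson & Seymour, 1986). For tree decompositions and parameterized complexity, see Cygan et al. (2015). Logarithms are binary.

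### 2.3 Two gadgets

Adjacent players $y,z$ form a *trap* if their lists end with
$$\begin{aligned}
y:&\quad(\beta,2)\succ(\alpha,1)\succ(\gamma,2)\succ(\gamma,1)\succ(a_\emptyset,1),\\
z:&\quad(\gamma,2)\succ(\alpha,1)\succ(\beta,2)\succ(\beta,1)\succ(a_\emptyset,1),
\end{aligned}$$
where the activities $\alpha,\beta,\gamma$ occur nowhere else.

**Lemma 1.** *In a stable or core stable assignment, $y$ or $z$ has a non-void activity outside $\{\alpha,\beta,\gamma\}$.*

*Proof.* Suppose not. If they share $\beta$, then $z$ moves to $\alpha$, and if they share $\gamma$, then $y$ does. Otherwise both are alone, and by symmetry we may assume that $z$ does not have $\alpha$. If $z$ is void, she moves to the unused activity $\beta$. If she has $\beta$, then $y$ joins her and both gain strictly. Each of these moves violates all three stability notions. ∎

The second gadget consists of two *guards* $g,g'$ with a private activity $c$, and a family of pairs of alternatives $\zeta_e,\zeta'_e$, called *alarms*. Both $\zeta_e$ and $\zeta'_e$ belong to a connected set $T_e$ containing the guards. Activities of alarms occur in no approved alternative other than alarms. The guards' preferences are
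$$\begin{aligned}
g:&\quad\text{all }\zeta'_e\succ(c,1)\succ\text{all }\zeta_e\succ(a_\emptyset,1),\\
g':&\quad\text{all }\zeta_e\succ(c,1)\succ\text{all }\zeta'_e\succ(a_\emptyset,1).
\end{aligned}$$
Everybody else is indifferent between $\zeta_e$ and $\zeta'_e$.

**Lemma 2.** *In a core stable assignment no alarm is realized, and for each $e$ some player in $T_e\setminus\{g,g'\}$ weakly prefers her alternative to $\zeta_e$.*

*Proof.* If an alarm is realized, then $c$ is unused and one of the guards blocks with it. Hence no alarm is realized, and some guard is void. If $g$ is void, both guards strictly prefer $\zeta_e$ to their alternatives. If $g'$ is void, both strictly prefer $\zeta'_e$. Since $T_e$ does not block, another member must refuse. ∎

## 3. Few Activities

### 3.1 Bounded treewidth

One counting lemma underlies all our algorithms for Nash and individual stability. A *scheme* consists of

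- a partition of $N$ into connected *blocks*;
- a *cap* $\sigma(v)\in[n]$ for each block $v$;
- a polynomial-size tree decomposition of the graph obtained by contracting the blocks.

Its *cost* is the maximum of $\prod_{v\in Y}\bigl(2p|Y|\sigma(v)\bigr)$ over all bags $Y$. An assignment *fits* the scheme if it is constant on each block, and no group is larger than the cap of a block that it contains.

**Lemma 3.** *Suppose we are given a scheme of cost $\kappa$, disjoint sets $A_1,\dots,A_q\subseteq A^*$, and a set $R$ such that $\{b\}$ is one of the $A_j$ for each $b\in R$. In time $2^q(np\kappa)^{O(1)}$ and space $(np\kappa)^{O(1)}$ we can count the stable assignments $\pi$ that fit the scheme, satisfy $\mathrm{Req}(\pi)\subseteq R$, and use exactly one activity from each $A_j$ and no others. We can also find one if it exists.*

*Proof.* A *label* is either void, representing $(a_\emptyset,1)$, or a triple $(a,s,f)$ representing $(a,s)$, where $f\in\{\text{open},\text{closed}\}$. Given a labeling of the players, a *cluster* is a maximal connected set with a common non-void label. Treat $(a,n+1)$ as equivalent to $(a,n)$. A labeling is *valid* if:

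1. the members of each block share a label, whose size is at most the block's cap;
2. each player weakly prefers her alternative to $(a_\emptyset,1)$ and to all $(b,1)$ with $b\notin R$;
3. a player adjacent to another cluster, labeled $(a,s,\text{open})$, weakly prefers her alternative to $(a,s+1)$;
4. each cluster labeled $(a,s,f)$ has $s$ players, and is closed exactly if one of them vetoes.

For individual stability, a player *vetoes* if she strictly prefers $(a,s)$ to $(a,s+1)$. For Nash stability nobody vetoes. Note that several clusters may have the same activity.

Consider a valid labeling with exactly $q$ clusters whose activities meet every $A_j$. These activities are distinct, so the labeling defines an assignment, and this assignment uses all of $R$. Condition 2 gives $\mathrm{Req}(\pi)\subseteq R$ and excludes deviations to unused activities. Conditions 3 and 4 exclude the other deviations. Conversely, each assignment to be counted gives exactly one such labeling. By inclusion–exclusion, the desired number is
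$$\sum_{I\subseteq[q]}(-1)^{q-|I|}M_I,$$
where $M_I$ counts the valid labelings with exactly $q$ clusters, all with activities in $\bigcup_{j\in I}A_j$.

To compute $M_I$, make the decomposition nice, using only subsets of the given bags. At each node, consider the labelings of the blocks introduced so far that obey conditions 1–3, and obey condition 4 on all clusters that avoid the bag. We count them according to the following state:

- the labels in the bag;
- the partition of the non-void blocks of the bag into current clusters;
- for each such cluster, the number of its forgotten players and whether one of them vetoes;
- the number of clusters that avoid the bag.

We discard states in which a cluster exceeds the size in its label. At most $(n+1)\kappa^4$ states remain per node.

When a block is introduced, we check conditions 1–3 for it and merge it with adjacent clusters of the same label. When a block is forgotten, we update the data of its cluster. If that cluster leaves the bag, we check condition 4 and increment the cluster counter. At a join node we combine pairs of states with equal labels: we merge overlapping clusters, add their counters, combine their veto bits, and multiply the table entries. Each labeling is counted once, and each step takes time polynomial in the input size and the number of states.

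The procedure also works when some labels are prescribed. We can therefore find an assignment by fixing labels one at a time. ∎

**Theorem 4.** *On networks of treewidth $w\ge1$, stable assignments can be counted, and one can be found if it exists, in time $3^p(np)^{O(w)}$ and space $(np)^{O(w)}$.*

*Proof.* Compute a decomposition of width $w$ in time $n^{O(w)}$ (Arnborg, Corneil & Proskurowski, 1987). With singleton blocks and caps $n$, it gives a scheme of cost $(np)^{O(w)}$ that every assignment fits. For each $B\subseteq A^*$, apply Lemma 3 with $R=B$ and the singletons of $B$ as the sets $A_j$. This counts the stable assignments whose set of used activities is $B$. Finally, $\sum_B2^{|B|}=3^p$. ∎

### 3.2 The base of the exponent

A *menu* over a set $D$ is a list of *options* $(U,R)$ with $U,R\subseteq D$. The option *supplies* $U$ and *requires* $R$. A selection of one option from each of several menus is *good* if every required element is supplied.

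**Lemma 5.** *From $r$ nonempty menus over $D$ one can build, in polynomial time, an instance on a tree with $|D|+4r$ activities whose stable assignments correspond bijectively to the following objects: a good selection, together with a choice of one supplying menu for each supplied element.*

*Proof.* *Construction.* The elements of $D$ are activities. For menu $j$, create an activity $d_j$ and a star whose center forms a trap with one leaf. The other leaves are players $u_{j,a}$ and $r_{j,a}$ for $a\in D$, and padding players. Join all centers to a root who approves nothing.

For an option $o=(U,R)$ of menu $j$, let $X_o$ consist of the trap, all $r_{j,a}$, the $u_{j,a}$ with $a\notin U$, and some padding players. Choose the padding so that the sizes $|X_o|$ are distinct even numbers. The alternative $(d_j,|X_o|)$ belongs to $X_o$. Both $u_{j,a}$ and $r_{j,a}$ also approve $(a,1)$. Player $u_{j,a}$ ranks it below all her options. Player $r_{j,a}$ ranks it above the options that require $a$ and below the others.

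*Correctness.* By Lemma 1, in a stable assignment each star contains a group $X_o$. An activity $a\in D$ can then be held only by a single player $u_{j,a}$ whose menu supplies $a$. If such players exist, one of them must hold $a$, since otherwise they would deviate. If $a$ is required by menu $j$, it must be used, since otherwise $r_{j,a}$ would deviate.

Conversely, every assignment of this form is Nash stable. Nobody gains from an unused activity, and nobody approves $d_j$ at an odd size or an activity of $D$ at size two. ∎

**Theorem 6.** *Suppose that for some $\varepsilon>0$, stable assignments on trees can be counted in time $(3-\varepsilon)^p(np)^{O(1)}$, or their existence can be decided in time $(2-\varepsilon)^p(np)^{O(1)}$. Then for some $\delta>0$, Set Cover with $u$ elements and $m$ sets of arbitrary size can be solved in time $(2-\delta)^u(u+m)^{O(1)}$.*

*Proof.* Assume $m\ge2$, and fix a large constant $g$. Degrees of polynomials below may depend on $g$. Put $h=\lfloor\log\binom{3g}{2g}\rfloor$ and $q=\lceil u/(h+2g)\rceil$.

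*Preprocessing.* We use two standard steps (cf. Krauthgamer & Trabelsi, 2019; Cygan et al., 2016). First, while the cover sought contains a set with more than $g\log m$ uncovered elements, guess it, delete these elements, and decrease the budget. This creates $O(2^{u/g})$ branches. Then discard all sets that still have more than $g\log m$ elements. Pad the universe to size $q(h+2g)$ with new singleton sets, raising the budget accordingly.

Second, we may assume that the budget is at most the size of the universe, and write it as $k_1+\dots+k_q$ with $k_i\le h+2g$. Let $\mathcal F_i$ consist of all subsets of unions of at most $k_i$ sets. It has polynomially many members, each of size $O(\log m)$. A cover exists if and only if the universe is covered, or equivalently partitioned, by some sets $S_i\in\mathcal F_i$, $i\in[q]$.

*Deciding.* Let $D$ be the universe. Use the menus $\{(S,\emptyset):S\in\mathcal F_i\}$ and one further menu $\{(\emptyset,D)\}$. Lemma 5 gives an equivalent instance with $(1+O(1/g))u+O(g)$ activities. For large $g$, this proves the claim about deciding.

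*Counting.* The idea is to apply inclusion–exclusion to part of the universe, and to store the summation index in the set of used activities.

Split the universe into sets $P_1,\dots,P_q$ of size $h$ and $Q_1,\dots,Q_q$ of size $2g$, with unions $P$ and $Q$. Guess numbers $b_1,\dots,b_q\ge0$ with sum $|Q|$; there are $2^{O(q\log g)}$ choices. It suffices to count the covers $(S_i)$ with $|S_i\cap Q|=b_i$ for all $i$. Their number is $\sum_{x\subseteq P}(-1)^{|x|}T_x$, where $T_x$ counts the tuples with these intersection sizes that avoid $x$ and partition $Q$. Write $x_j=x\cap P_j$. For each of the $2^q$ ways to prescribe the parities of all $|x_j|$, we compute the corresponding sum $\sum_xT_x$ by one call to the counting algorithm.

Take disjoint sets $D_1,\dots,D_q$ of size $3g$. Encode the subsets $x_j\subseteq P_j$ injectively as $2g$-element sets $C_j(x_j)\subseteq D_j$, and fix bijections $\phi_{j,x_j}:Q_j\to C_j(x_j)$. There are two kinds of menus.

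- Index menu $j$ has an option $(\emptyset,C_j(x_j))$ for each $x_j$ of the prescribed parity.
- Set menu $i$ has an option for each $S\in\mathcal F_i$ with $|S\cap Q|=b_i$ and each choice of sets $x_j\subseteq P_j\setminus S$, where $j$ ranges over the indices for which $S$ meets $P_j\cup Q_j$. This option supplies $\bigcup_j\phi_{j,x_j}(S\cap Q_j)$ and requires $\bigcup_jC_j(x_j)$.

The menus have polynomial size because $|S|=O(\log m)$. If one is empty, the sum is zero.

In any selection, the index menus require exactly $|Q|$ elements, and the supplied sets have total size $|Q|$. In a good selection, the supplied sets therefore partition the union of the codes selected by the index menus. Every code required by a set menu lies in this union, so all menus agree on each $x_j$. It follows that good selections correspond bijectively to pairs consisting of a set $x$ with the prescribed parities and a tuple counted by $T_x$. Suppliers are unique, so the instance of Lemma 5 has exactly $\sum_xT_x$ stable assignments.

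This instance has $p=3gq+8q$ activities. The largest term in the expansion of $(1+2)^{3g}$ is $\binom{3g}{2g}2^{2g}$, so $3^{3g}\le(3g+1)2^{h+2g+1}$. Hence $3^p\le2^{q(h+2g)+O(q\log g)}$. Up to a polynomial factor, the total time is
$$2^{\,u\,(\log_3(3-\varepsilon)+O((\log g)/g))},$$
which suffices for large $g$. ∎

### 3.3 Grids

In *Grid Tiling with $\le$* we are given nonempty sets $S_v\subseteq[d]^2$ for $v\in[k]^2$. We must choose *tiles* $x_v\in S_v$ whose first coordinates do not decrease downwards and whose second coordinates do not decrease rightwards. The problem is W[1]-hard in $k$ (Marx & Sidiropoulos, 2014; see Cygan et al., 2015, Chapter 14).

**Lemma 7.** *Given such an instance and any graph $G$ with a model of the $3k\times3k$ grid, one can build in polynomial time an instance on $G$ that has a Nash stable assignment if a tiling exists, and no individually stable assignment otherwise. If all branch sets have at least $2d^2$ vertices, then $4k^2$ activities suffice.*

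*Proof.* *Construction.* Divide the model into $3\times3$ squares indexed by $v\in[k]^2$. Let $C_v$ be the union of the branch sets of square $v$ other than the top right one. Put a trap on an edge between its central and bottom middle branch sets. If there is a square $u$ directly above $v$, choose a player adjacent to $C_u$ in the top middle branch set of $v$, and call her the *port towards $u$*. Likewise choose a port towards the square on the left, in the middle left branch set.

For each tile $x\in S_v$ we define a connected set $X_{v,x}\supseteq C_v$ and an activity $a_{v,x}$. In general, let $X_{v,x}=C_v$ and let all these activities be distinct. If the branch sets are large, use instead one activity for all tiles in $S_v$. In that case, obtain the set for the $r$-th tile by adding $2r$ players of the top right branch set to $C_v$, keeping it connected. In both cases the alternatives
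$$\nu(v,x)=(a_{v,x},|X_{v,x}|),\qquad\nu^+(v,x)=(a_{v,x},|X_{v,x}|+1)$$
are pairwise distinct.

The members of $X_{v,x}$ approve both of them. The ports towards $v$ approve all $\nu^+(v,x)$. An upward port ranks her approved alternatives solely by the first coordinate of the tile, with larger values better. A leftward port uses the second coordinate. All other players are indifferent among their approved alternatives of these two forms.

*Correctness.* Given a tiling, assign $X_{v,x_v}$ to $a_{v,x_v}$ and leave everybody else void. Nobody gains from an unused activity. The only outsiders who approve joining the group of $v$ are the ports towards $v$, and by the tiling inequalities they do not gain.

Conversely, take an individually stable assignment. We show, by decreasing induction on the coordinate sum of $v$, that some $X_{v,x}$ is a group with alternative $\nu(v,x)$. By Lemma 1, some $\nu(v,x)$ or $\nu^+(v,x)$ is realized. By induction, the ports towards $v$ are in the groups of their own squares. The only approving players left are those of $X_{v,x}$, which proves the claim.

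If the resulting tiles violated an inequality, a port would gain by joining the neighboring group. Its members would be indifferent to her arrival, a contradiction. ∎

**Corollary 8.** *On a class closed under topological minors, the existence of a stable assignment is FPT in $p$ if the class has bounded treewidth, and W[1]-hard otherwise.*

*Proof.* The first part is Theorem 4. If treewidth is unbounded, the grid theorem shows that the class contains all planar graphs of maximum degree three. Replace each vertex of the $3k\times3k$ grid by a path on $2d^2$ vertices, attaching the upper and left edges to one end and the other edges to the other end. Now apply Lemma 7. ∎

### 3.4 Hereditary classes

Corollary 8 does not extend to hereditary classes. With few activities, a group carries information mainly through its size. A large grid is therefore harmless if most of its parts can hold only small groups.

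**Theorem 9.** *There is a class closed under subgraphs that contains arbitrarily large $n$-vertex graphs of treewidth $\Omega(\log\log n)$, and on which the existence of a stable assignment can be decided in time $3^{p+O(\log^2p)}n^{O(1)}$.*

*Proof.* *Construction.* In the infinite grid on $\{0,1,\dots\}^2$, let the *height* of a point $(x,y)$ be $x+y$. Layer $r$ consists of the $2r$ edges between heights $r-1$ and $r$. Replace each edge of layer $r$ by a path of length $t_r=2^{2^r}$, called a *link*. Denote the result by $\Gamma$. Our class consists of the graphs isomorphic to finite subgraphs of $\Gamma$.

By induction, the first $r$ layers have at most $t_{r+1}$ vertices. They contain a subdivided grid of side $\lfloor r/2\rfloor$, which proves the treewidth bound.

Let $G$ be in the class, with $n>4$ vertices, and let $J$ be least with $t_J\ge n$. Then $J=O(\log\log n)$, and $G$ contains no whole link of a layer $r\ge J$. Let $T$ be the unsubdivided grid on the points of height less than $J$.

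*Finding an embedding.* We need to embed in $\Gamma$ only the components of $G$ that contain cycles. In any embedding, their grid points lie in $T$. Call their vertices of degree at least three *anchors*, and choose one further anchor in each component that is a cycle. We may assume that all anchors are mapped to grid points.

The embedding is determined by these points and by the directions taken at grid points by the paths that run from an anchor to the next anchor or leaf. There are $O(J^2)$ such paths, each passing $O(J^2)$ grid points. Hence we can test all $2^{O(J^4)}\le n^{O(1)}$ candidates.

*The schemes.* Consider any set $F\subseteq E(T)$ whose links are contained in the embedded graph. There are $2^{O(J^2)}$ such sets. For a component $K$ of $(V(T),F)$, let $r(K)$ be the maximum height of its points. If its points are present in the embedded graph, form one block from them and their $F$-links, with cap $\min\{n,t_{r(K)+2}\}$. Every other player is a block with cap $n$.

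Each assignment fits these blocks and caps for some $F$. Indeed, let $F$ correspond to the whole links that lie within a single group. A group containing the block $K$ then contains no other grid point. It therefore lies in the first $r(K)+1$ layers and respects the cap.

*The decomposition.* Add to $T$ a root adjacent to all points of height $J-1$, and contract $F$. The result is planar. Each $K$ is adjacent to the root or to some $K'$ with $r(K')>r(K)$, as we see by stepping outwards from a highest point of $K$. These edges form a spanning tree in which $r$ strictly increases towards the root.

Given a rooted spanning tree of a planar graph, one can compute a tree decomposition in which each bag is a union of at most three paths to the root (Eppstein, 1999): triangulate, take one bag per face, and join faces across non-tree edges. Delete the root and the absent points from all bags. Each bag now has at most $3J$ blocks, and the product of their caps is at most
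$$\Bigl(\prod_{r=0}^{J-1}t_{r+2}\Bigr)^3\le t_{J+2}^3=t_{J-1}^{24}<n^{24}.$$
The remaining links, partial links and tree components can be added using bags of size at most three.

The scheme thus has cost at most $(6pJ)^{3J}n^{24}$. This is $2^{O(\log^2p)}n^{O(1)}$, because $2J\log p\le J^2+\log^2p$ and $J^2=O(\log n)$. For every $F$, apply Lemma 3 as in Theorem 4. ∎

We next show that the order $\log\log n$ cannot be exceeded. A hereditary class need not be computable, and its complicated members may occur only at rare sizes. We therefore use the following non-uniform, almost-everywhere form of FPT ≠ W[1].

**Hypothesis H.** For every $C$ there is an $\ell$ such that, for all sufficiently large $m$, no Boolean circuit of size $m^C$ decides whether an $m$-vertex graph has an $\ell$-clique.

**Lemma 10.** *Let $c=k^4+2k$ and $m>c$, and mark some vertices of the $m\times m$ grid. Then either there is a model of the $k\times k$ grid with a marked vertex in every branch set, or there is a model of the $(m-c)\times(m-c)$ grid with no marked vertex.*

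*Proof.* Let the *interior* be the grid without a margin of width $k$ on each side.

Suppose first that the interior has fewer than $k^4$ marked vertices. Any branch set can be removed from a grid model at the cost of one row and one column: merge its row with a neighboring row and its column with a neighboring column, omitting the branch set itself. Repeating this in the interior gives the second outcome.

Otherwise, by symmetry, the marked interior vertices meet at least $k^2$ columns. Cut the interior into $k^2$ consecutive vertical strips, each containing a marked vertex. Assign the strips to the vertices of the $k\times k$ grid, listed row by row in alternating directions. Horizontal edges then join consecutive strips.

The $k$ edges between rows $i$ and $i+1$ are nested in this order. Draw them as disjoint nested paths in the top margin if $i$ is odd, and in the bottom margin if $i$ is even. Different values of $i$ of the same parity use disjoint ranges of columns. Adding each path to one of its two strips gives the first outcome. ∎

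**Theorem 11.** *Assume Hypothesis H. If the existence of a stable assignment is FPT in $p$ on a hereditary class $\mathcal G$, then the $n$-vertex graphs in $\mathcal G$ have treewidth $O(\log\log n)$.*

*Proof.* A *$(k,t)$-grid* is a model of the $k\times k$ grid that has at most $t^4$ vertices in total and at least $t$ in every branch set.

*Step 1: there are $k$ and $t_0$ such that no graph in $\mathcal G$ has a $(k,t)$-grid with $t\ge t_0$.* Suppose otherwise, and fix $\ell$. A parameterized reduction turns $\ell$-Clique on $m$ vertices into Grid Tiling with $\le$ of side at most $k_\ell$. Its running time and $d$ are at most $k_\ell m^{C_0}$, where $C_0$ does not depend on $\ell$.

Take a $(3k_\ell,t)$-grid with $t$ large, and put $m=\lfloor t^{1/(3C_0)}\rfloor$, so that $2d^2\le t$. The subgraph induced by the model lies in $\mathcal G$ and has $m^{O(1)}$ vertices. With this subgraph and its model as advice, Lemma 7 and the FPT algorithm decide $\ell$-Clique in time $f(\ell)m^{O(1)}$. For infinitely many $m$ this gives circuits of size $m^C$, with $C$ independent of $\ell$. This contradicts H.

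*Step 2: $\mathcal G$ excludes a clique minor.* A sufficiently large clique model can be merged into one with $2k^2$ branch sets, each of size at least $\max\{t_0,2k^2\}$. Sort them as $X_1,\dots,X_{2k^2}$ by increasing size, and let $t=|X_{k^2}|$. For $i\le k^2$, enlarge $X_i$ by a connected $t$-element subset of $X_{k^2+i}$ that is adjacent to it. The enlarged sets are pairwise adjacent and have sizes between $t$ and $2t$. They form a $(k,t)$-grid, contradicting Step 1.

In a class that excludes a fixed minor, treewidth is at most linear in the side of the largest grid minor (Demaine & Hajiaghayi, 2008). It remains to bound this side.

*Step 3: grid minors have side $O(\log\log n)$.* Let $c$ be as in Lemma 10. Suppose that an $n$-vertex graph in $\mathcal G$ has a model of the $M\times M$ grid, where
$$M\ge\max\{t_0,\ 16k^2,\ 2c(1+\log\log n)\}.$$
Call its branch sets *cells*. A cell has *level* $j\ge0$ if its size lies in $[M^{2^j},M^{2^{j+1}})$. Cells with fewer than $M$ vertices have no level.

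Process the levels $j=\lfloor\log\log n\rfloor,\dots,0$, maintaining a grid model whose branch sets are unions of cells, none of level above $j$. Mark the branch sets that contain a cell of level $j$, and apply Lemma 10. The first outcome would be a $(k,t)$-grid for $t=M^{2^j}$, since its total size is at most $M^2t^2\le t^4$. So the second outcome occurs, and level $j$ is eliminated at the cost of $c$ rows and columns.

At the end we have a model of side at least $M/2$ with at most $M^3$ vertices. Merge it into a $k\times k$ model whose branch sets have at least $\lfloor M/(2k)\rfloor^2\ge M$ vertices. This is a $(k,M)$-grid, again contradicting Step 1. ∎

### 3.5 Core stability

Igarashi et al. left the case of paths open, and conjectured hardness on cliques with two activities. We settle both by reductions from Hitting Set: given $E_1,\dots,E_m\subseteq[d]$, is there a set of at most $k$ elements that meets them all? This problem is NP-hard, and W[2]-hard in $k$.

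**Theorem 12.** *On paths, the existence of a core stable assignment is W[2]-hard in $p$.*

*Proof.* *Construction.* The path consists of two guards, then $k$ segments of $2+m+d$ players each, and then $m$ further players. The first two players of segment $i$ form a trap, and the next ones are $q_{i,1},\dots,q_{i,m}$. For $x\in[d]$, the alternative $\nu(i,x)=(a_i,2+m+x)$ belongs to the first $2+m+x$ players of the segment.

For $e\in[m]$, the alarms $\zeta_e=(b,n-m+e)$ and $\zeta'_e=(b',n-m+e)$ belong to the first $n-m+e$ players of the path. Player $q_{i,e}$ has the preferences
$$\text{other alarms}\succ\{\nu(i,x):x\in E_e\}\succ\{\zeta_e,\zeta'_e\}\succ\{\nu(i,x):x\notin E_e\}\succ(a_\emptyset,1).$$
All other non-guards rank their approved alarms first, and are indifferent among their approved $\nu(i,x)$. There are $4k+3$ activities.

*Correctness.* By Lemmas 1 and 2, in a core stable assignment each segment realizes some $\nu(i,x_i)$, and each $\zeta_e$ is refused by a non-guard. This can only be a player $q_{i,e}$ with $x_i\in E_e$. So the $x_i$ form a hitting set.

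Conversely, given a hitting set $x_1,\dots,x_k$, possibly with repetitions, realize all $\nu(i,x_i)$ and give $c$ to one guard. Each alarm is refused by some $q_{i,e}$. A coalition blocking with $a_i$ or with a trap activity would contain a trap player, who would not gain. Nobody can block with $c$. ∎

**Theorem 13.** *On cliques, the existence of a core stable assignment is NP-complete for $p=2$.*

*Proof.* Membership in NP was shown by Igarashi et al. We extend their three-player example with an empty core. Assume $3\le k\le d$.

*Construction.* The players are, in this order, $y_1,y_2,y_3$, the elements of $[d]$, and $2m$ dummies. For $e\in[m]$, let $\lambda_e=(a,d+2+2e)$ and $\mu_e=(a,d+3+2e)$. Each of these belongs to the initial segment of players of its size. Write $\Lambda$ and $M$ for the two families. The approved alternatives of the non-dummies are
$$\begin{aligned}
y_1:&\quad(b,2)\succ\Lambda\cup M\succ(a,3),\\
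y_2:&\quad\Lambda\succ(a,2)\succ(b,2)\succ M\succ(a,3),\\
y_3:&\quad M\succ(a,3)\succ(b,1)\succ\Lambda\succ(a,2),\\
x\in[d]:&\quad\{\lambda_e,\mu_e:x\notin E_e\}\succ(b,k)\succ\{\lambda_e,\mu_e:x\in E_e\}.
\end{aligned}$$

*Correctness.* Given a hitting set $K$ of size exactly $k$, assign $K$ to $b$ and $y_1,y_2,y_3$ to $a$. The members of $K$ cannot gain with $b$. A coalition blocking with $a$ would realize some $\lambda_e$ or $\mu_e$, and a member of $K\cap E_e$ refuses this.

Conversely, take a core stable assignment. If some $\lambda_e$ or $\mu_e$ were realized, then $b$ would be unused, and $\{y_3\}$ or $\{y_1,y_2\}$, respectively, would block with it. Suppose next that $(b,k)$ is not realized. Five possibilities remain:

- Everybody is void. Then $\{y_3\}$ blocks with $b$.
- $y_2,y_3$ have $a$. Then $\{y_3\}$ blocks with $b$.
- $y_3$ has $b$. Then $\{y_1,y_2,y_3\}$ blocks with $a$.
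- $y_1,y_2,y_3$ have $a$. Then $\{y_1,y_2\}$ blocks with $b$.
- $y_1,y_2$ have $b$. Then $\{y_2,y_3\}$ blocks with $a$.

So a $k$-element set $K\subseteq[d]$ has $b$. If $K$ missed some $E_e$, then the owners of $\mu_e$ would block when $(a,3)$ is realized, and the owners of $\lambda_e$ would block otherwise. ∎

The value $p=2$ is optimal, since Igarashi et al. showed that the core is nonempty for $p=1$.

**Corollary 14.** *Assume FPT ≠ W[2]. On a hereditary class, the existence of a core stable assignment is FPT in $p$ if and only if its connected components have bounded size.*

*Proof.* Igarashi et al. give an FPT algorithm for bounded components, and prove NP-hardness on stars for $p=2$. By Ramsey's theorem, a hereditary class with unbounded components contains all stars, all paths, or all cliques. Theorems 12 and 13 cover the last two cases. ∎

## 4. Few Players

### 4.1 Nash and individual stability

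When $p$ is large, we cannot guess the set of used activities. It turns out that we can guess $\mathrm{Req}(\pi)$.

For each player, list the activities $b$ in order of her preference for $(b,1)$, breaking ties arbitrarily. Then $\mathrm{Req}(\pi)$ is a union of prefixes of these lists. Such a union is determined by the numbers of new activities contributed by players $1,\dots,n$ in turn. Hence there are at most
$$\binom{n+r-1}{r}\tag{1}$$
candidates of size $r$, and they are easy to enumerate. Only sizes $r\le n$ matter.

**Theorem 15.** *On networks of treewidth $w\ge1$, a stable assignment can be found, if one exists, in time $9^n(np)^{O(w)}$.*

*Proof.* Guess $R=\mathrm{Req}(\pi)$, of size $r$, and the number $q\in[r,n]$ of groups. Put $\ell=q-r$. Naor, Schulman and Srinivasan (1995) construct, in time $e^\ell\ell^{O(\log\ell)}p^{O(1)}$, a family of maps $A^*\setminus R\to[\ell]$ such that every $\ell$-element set is mapped bijectively by one of them.

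For each map, apply Lemma 3 to the scheme of Theorem 4. As the sets $A_j$, take the $\ell$ color classes and the singletons of $R$. If $\ell=0$, take just the singletons. Every stable assignment is counted in some call.

By (1), the total time is at most $n^{O(\log n)}(np)^{O(w)}$ times
$$2^n\sum_{r\ge0}\binom{n+r-1}{r}e^{n-r}=\Bigl(\frac{2e}{1-1/e}\Bigr)^n<8.61^n.\qquad∎$$

**Theorem 16.** *On any recursively enumerable class of graphs, the existence of a stable assignment is FPT in $n$ if the class has bounded treewidth, and W[1]-hard otherwise.*

*Proof.* The first part is Theorem 15. For the second, enumerate the class until a graph with a $3k\times3k$ grid minor appears. Its size and the search time depend only on $k$. Now apply Lemma 7. ∎

### 4.2 Core stability

Let $\tau(G)$ be the vertex cover number of $G$ after deleting all components with at most two vertices.

**Theorem 17.** *On any recursively enumerable class of graphs, the existence of a core stable assignment is FPT in $n$ if $\tau$ is bounded, and W[1]-hard otherwise. In particular, it is FPT on stars, and W[1]-hard on paths and on graphs with components of size three.*

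*Proof.* *Algorithm.* Guess the groups and the void players of a core stable assignment $\pi$, and guess $\mathrm{Req}(\pi)$ using (1). Call a group *free* if it is an entire two-player component.

For every other group, guess an activity that all its members find equivalent, at this size, to their actual activity. At most $\tau$ of these groups have two or more players, and for them we try all $p$ activities. For a singleton, the first $n$ entries of her list suffice, because all activities that she strictly prefers are used by others. Call the players outside free groups *settled*. We know their alternatives up to indifference.

Let $R$ consist of $\mathrm{Req}(\pi)$ and every activity $b$ for which all members of some connected set $S$ of settled players strictly prefer $(b,|S|)$ to their alternatives. All of $R$ must be used, so we abandon the branch if $|R|>n$. Guess whether some free group uses an activity in $R$. If so, guess the group and the activity, declare the group settled and no longer free, recompute $R$, and repeat. Altogether there are $f(n)p^\tau$ branches.

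Finally, look for a matching of groups to activities that covers all groups and all of $R$, subject to these rules:

- A settled group $X$ may take $b$ if its members find $(b,|X|)$ equivalent to their guessed alternative and at least as good as $(a_\emptyset,1)$, and no connected superset of $X$ would block with $b$.
- A free group may take $b\notin R$ if both members weakly prefer $(b,2)$ to $(a_\emptyset,1)$ and to all $(b',1)$ with $b'\notin R$.

For the correct guesses, $\pi$ provides such a matching. Conversely, given a matching, repeatedly move a free group to an unused activity that both its members strictly prefer. This ends within $np$ moves and keeps all of $R$ in use. Afterwards no subset of a free group blocks. Settled players cannot block with a used activity, by the first rule. They cannot block with an unused activity, since it would lie in $R$. So the result is core stable.

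*Hardness.* We reduce from $k$-Clique in a graph $H$ on $[d]$. If $\tau$ is unbounded, then by enumerating the class we find a graph that has either a component with $k+1$ disjoint edges, or $k^2$ components with at least three vertices.

Both cases use *selectors*. A selector is a trap whose two players also have a linearly ordered list of *options*. Each option is an alternative of size two, with its own activity, that belongs to the pair. One player prefers later options and the other prefers earlier ones. To *attach* an alternative to an interval of options, each player ranks it above her favorite option in the interval and below all options that she prefers to that one. Both players then prefer it to their current option exactly if that option lies in the interval. A selector holding an option cannot block with another option or with a trap activity.

*Case 1: a component $K$ with $k+1$ disjoint edges.* Put selectors with options $[d]$ on $k$ of the edges, and two guards on the last edge. For all $i<j$ and all equal or nonadjacent $x,x'\in[d]$, create a pair of alarms that belong to $K$, using two new activities. Selector $i$ attaches them to $\{x\}$, and selector $j$ to $\{x'\}$. All other non-guards in $K$ rank them above any options they have.

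By Lemmas 1 and 2, in a core stable assignment the selectors hold options that form a clique of $H$. Conversely, given a clique, let the selectors hold its vertices and give $c$ to one guard. Every alarm is refused by some selector, so the assignment is core stable.

*Case 2: $k^2$ components with at least three vertices.* In each component choose a path $v,u,y$, and make $u,v$ a selector. A *demand* of this component is an alternative $(b,3)$, where $b$ is the activity of an option of another component. It is approved by $u,v,y$ and attached to an interval of options. With two private activities $c,c'$, the approved alternatives of $u$ and $y$ are
$$\begin{aligned}
u:&\quad(c',2)\succ(c,1)\succ\text{options and demands}\succ\text{trap alternatives},\\
y:&\quad\text{demands}\succ(c,1)\succ(c',2).
\end{aligned}$$

In a core stable assignment no demand is realized, since $u$ would block with $c$. Nor is $(c',2)$ realized, since $y$ would block with $c$. Nor does $u$ hold $c$, since $\{u,y\}$ would block with $c'$. By Lemma 1, each selector therefore holds an option. If this option lies in the interval of a demand $(b,3)$, then $b$ must be used by its own selector, since otherwise $\{u,v,y\}$ blocks.

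Conversely, take options that meet all demands in this sense, and give each $y$ her activity $c$. Then $y$ refuses $(c',2)$. Each demand is either refused by $u$ or $v$, or its activity is used in another component. So the assignment is core stable.

It remains to encode Clique. Use components $P_i$, $i\in[k]$, with options $[d]$. Use components $P_{ij}$, $i\ne j$, whose options are the ordered edges $(x,x')$ of $H$ in lexicographic order. In $P_{ij}$, the interval of options with first entry $x$ demands option $x$ of $P_i$, and the single option $(x,x')$ demands option $(x',x)$ of $P_{ji}$. All demands can be met if and only if $H$ has a $k$-clique. ∎

## 5. Conclusion and Discussion

We have given faster algorithms for Nash and individual stability on networks of bounded treewidth, and have classified the tractable networks for all three stability notions when the parameter is $n$.

Two questions about the parameter $p$ remain open. First, our lower bound matches the base 3 only for counting. For deciding existence, Theorems 4 and 6 leave the optimal base between 2 and 3. Second, Theorems 9 and 11 determine the largest possible treewidth of a tractable hereditary class, but do not characterize these classes. Treewidth alone cannot do so, since Lemma 7 also applies to grids with very long pendant paths. A characterization will have to describe where large groups can form.

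## References

Alon, N., Yuster, R., & Zwick, U. (1995). Color-coding. *Journal of the ACM*, 42(4).

Arnborg, S., Corneil, D., & Proskurowski, A. (1987). Complexity of finding embeddings in a $k$-tree. *SIAM Journal on Algebraic and Discrete Methods*, 8(2).

Björklund, A., Husfeldt, T., & Koivisto, M. (2009). Set partitioning via inclusion-exclusion. *SIAM Journal on Computing*, 39(2).

Chen, L., Mao, Y., & Zhang, G. (2026). Refuting the Set Cover Conjecture via decision sparsification. arXiv:2612.05587.

Cygan, M., Dell, H., Lokshtanov, D., Marx, D., Nederlof, J., Okamoto, Y., Paturi, R., Saurabh, S., & Wahlström, M. (2016). On problems as hard as CNF-SAT. *ACM Transactions on Algorithms*, 12(3).

Cygan, M., Fomin, F., Kowalik, Ł., Lokshtanov, D., Marx, D., Pilipczuk, M., Pilipczuk, M., & Saurabh, S. (2015). *Parameterized Algorithms*. Springer.

Darmann, A., Elkind, E., Kurz, S., Lang, J., Schauer, J., & Woeginger, G. (2012). Group activity selection problem. In *WINE*.

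Demaine, E., & Hajiaghayi, M. (2008). Linearity of grid minors in treewidth with applications through bidimensionality. *Combinatorica*, 28(1).

Eppstein, D. (1999). Subgraph isomorphism in planar graphs and related problems. *Journal of Graph Algorithms and Applications*, 3(3).

Ganian, R., Ordyniak, S., & Rahul, C. S. (2018). Group activity selection with few agent types. arXiv:1808.06954.

Gorsky, M., Protopapas, E., & Wiederrecht, S. (2026). Quickly excluding an annotated planar graph. arXiv:2602.06516.

Grohe, M. (2007). The complexity of homomorphism and constraint satisfaction problems seen from the other side. *Journal of the ACM*, 54(1).

Gupta, S., Roy, S., Saurabh, S., & Zehavi, M. (2017). Group activity selection on graphs: Parameterized analysis. In *SAGT*.

Igarashi, A., Bredereck, R., Peters, D., & Elkind, E. (2017). Group activity selection on social networks. arXiv:1712.02712.

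Koana, T., Kumabe, S., & Nederlof, J. (2026). Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927.

Krauthgamer, R., & Trabelsi, O. (2019). The Set Cover Conjecture and subgraph isomorphism with a tree pattern. In *STACS*.

Kreutzer, S., & Tazari, S. (2010). Lower bounds for the complexity of monadic second-order logic. In *LICS*.

Marx, D., & Sidiropoulos, A. (2014). The limited blessing of low dimensionality. In *SoCG*.

Naor, M., Schulman, L., & Srinivasan, A. (1995). Splitters and near-optimal derandomization. In *FOCS*.

Nederlof, J. (2013). Fast polynomial-space algorithms using inclusion-exclusion. *Algorithmica*, 65(4).

OpenAI (2026). The Exponential Time Hypothesis is false. OpenAI Math Release preprint.

Robertson, N., & Seymour, P. (1986). Graph minors. V. Excluding a planar graph. *Journal of Combinatorial Theory, Series B*, 41(1).
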